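\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\edtt}{\ensuremath{\mathsf{eDT}_{\theta}}}
\newcommand{\env}{\mathcal{F}}
\newcommand{\myparagraph}[1]{\bigskip\noindent{\textbf{#1}}}

\title{Largest similar copies of convex polygons:\\ a simpler analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a convex $k$-gon and let $Q$ be a polygonal domain with $n$
vertices. Eom, Lee, and Ahn proved that the edge Delaunay triangulation
of $Q$ under the distance function of $P$ changes
$O(k^2n^2\lambda_4(k))$ times while $P$ makes a full turn. It follows
that a largest similar copy of $P$ avoiding the obstacles can be found
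in $O(k^2n^2\lambda_4(k)\log n)$ time. We give a simpler, self-contained
proof of the same bound. It is built on one motion, which pushes a copy
of $P$ while keeping two contacts. It needs neither the planar structure
of the triangulation nor a separate analysis of each combination of
contacts.
\end{abstract}

\section{Introduction}
How large can a given shape be made if it has to fit among given
obstacles? The question arises in cutting parts from flawed material and
in planning motions with high clearance. When the shape may rotate, a
natural approach is to maintain all tight placements during the
rotation. The difficulty is to bound how often they change.

\myparagraph{Polygon placement.}
Let the shape be a convex $k$-gon $P$ and let the obstacles form a
polygonal domain $Q$ with $n$ vertices. For a fixed orientation, the
problem is solved by a Voronoi diagram under the distance function of
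$P$~\cite{Fortune,LS}. Chew and Kedem~\cite{CK} maintained its dual, the
\emph{edge Delaunay triangulation}, during the rotation. They showed
that it changes $O(k^4n\lambda_3(n))$ times, where $\lambda_s(m)$ is the
maximum length of a Davenport--Schinzel sequence of order $s$ on $m$
symbols. Sharir and Toledo~\cite{ST} and Agarwal, Aronov, and
Sharir~\cite{AArS} obtained algorithms with a better dependence on $k$
and more logarithmic factors.

Faster algorithms were later found for squares among points~\cite{BY},
for triangles in a polygon~\cite{LEA}, and for convex
containers~\cite{AAmS,CH}. For the general problem, Eom, Lee, and
Ahn~\cite{ELA} lowered the bound on the number of changes to
$O(k^2n^2\lambda_4(k))$. We know of no other proof of their bound.

\myparagraph{New result.}
We give a simpler proof of the theorem of Eom, Lee, and Ahn. The bound
and the algorithm are unchanged. The count uses only textbook facts on
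lower envelopes and polynomial equations.

\myparagraph{Overview of techniques.}
We keep the two-part plan of~\cite{ELA}, including its idea of summing
over the subpolygons spanned by three elements of $P$. The idea of
charging all changes to \emph{hinges}, where a vertex of $P$ sits on a
vertex of $Q$, is due to Chew and Kedem~\cite{CK}; see also~\cite{AKRS}
for moving points. The two parts are carried out as follows.

\begin{enumerate}
\item For fixed $k$, we mark where the hinged copies of $P$ make their
  other contact, and we join consecutive marks. This gives a graph of
  bounded degree with $O(n^2)$ updates. A short induction shows that all
  contacts of any copy are close together in this graph. This replaces
  the reported and unreported edges of~\cite{ELA}, the separate counts
  of label changes, and the structural lemma imported
  from~\cite[Lemma~2]{CK}.
\item For general $k$, we fix two contacts and group the copies by the
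  way the chord between these contacts passes among the obstacles.
  Within a group, each element of $P$ contributes at most one function
  at a time. So the intermediate envelopes of~\cite{ELA} and the count
  of their intersections are not needed, and one rule for choosing the
  two contacts covers all cases.
\end{enumerate}

The order $4$ in $\lambda_4(k)$ comes from the number of copies with
four given contacts. In~\cite{ELA} this number is found case by case,
using Miquel's theorem, directed angles, and trigonometry. We obtain
what is needed from one line and one quadric.

\section{Preliminary}
\subsection{Lower envelopes}
Our functions are analytic and are defined on intervals. Two of them
\emph{cross} at each isolated zero of their difference. Ties between
coinciding functions are broken by a fixed order. If any two of $m$
functions cross at most $s$ times, their lower envelope has at most
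$\lambda_{s+2}(m)$ pieces, and at most $\lambda_{s+1}(m)$ pieces if the
domains share their left end or their right end~\cite{SA}. We have
$\lambda_2(m)=2m-1$ and $\lambda_4(m)=\Theta(m2^{\alpha(m)})$, where
$\alpha$ is the inverse Ackermann function~\cite{ASS}. We also use,
without further mention, that a set defined by $O(1)$ polynomial
conditions of bounded degree in $O(1)$ variables has $O(1)$ components.

The two parts of the next lemma are from~\cite{BY,LEA} and~\cite{HKK},
respectively.

\begin{lemma}\label{lem:env}
The lower envelope of $m$ functions has
\begin{enumerate}
\item[(a)] $O(m)$ pieces if any two cross at most once and all domains
  have the same length;
\item[(b)] $O(m\lambda_4(k)/k)$ pieces if any two cross at most twice
  and no point lies in more than $k$ domains.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Cut the axis into slabs at the multiples of the common length. Each
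function splits into at most two parts, and each part reaches an end of
its slab. In a slab, the parts reaching the left end have an envelope of
linear size, and so do the others. Merging the two envelopes keeps the
size linear.

(b) Cut the axis at every $k$-th domain endpoint. The $i$-th open slab
meets $m_i\le 2k$ domains, and $\sum m_i\le 3m$. Hence
$\sum\lambda_4(m_i)=O(m2^{\alpha(2k)})=O(m\lambda_4(k)/k)$.
\end{proof}

\subsection{Placements and the edge Delaunay triangulation}
The obstacles of $Q$ are disjoint polygons, segments, and points. The
\emph{sites} are the vertices and open edges of $Q$, and the
\emph{elements} are the vertices and open edges of $P$. A
\emph{placement} is a similarity $x\mapsto zx+u$ of the complex plane,
with \emph{size} $|z|>0$ and \emph{orientation} $\theta=\arg z$. We also
regard it as a copy of $P$. It is \emph{feasible} if its interior meets
no site. We add the boundary of a huge triangle to $Q$ and consider only
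placements inside it. This loses none of the changes to be counted.

An \emph{incidence} of a placement is a pair $(A,B)$ of a site and an
element that meet and are not both edges. It is a \emph{hinge} if both
are vertices. Otherwise it is a \emph{contact}, of one of two
\emph{types}: a \emph{side contact} if $A$ is an edge, and a
\emph{corner contact} if $B$ is an edge. The line through this edge is
the \emph{contact line}. A contact imposes one equation on the
placement, namely that its vertex lies on its line. A hinge imposes two.
The \emph{weight} of a placement, or of a set of incidences, is the
number of its equations. A feasible placement of weight at least four is
\emph{critical}.

We make the usual assumption of general position, for $P$ and for the
polygons spanned by its vertices: every critical placement has weight
exactly four, and the gradients of its equations are
independent.\footnote{For every $P$, this holds for almost all positions
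of the vertices of $Q$. By Sard's theorem, it suffices that the
equations of a feasible placement can be varied independently by moving
these vertices, no three of which are collinear. A vertex on the
placement controls its own equations. An edge with $j$ side contacts has
at least $j$ endpoints off the placement, and each of them can slide
along the line of its other edge, or freely if it has none.} Then there
are finitely many critical placements, and we may assume that their
orientations lie in $(0,2\pi)$.

A face of the edge Delaunay triangulation $\edtt$ corresponds to a
feasible placement of orientation $\theta$ touching three sites, and is
labeled with the touching elements. As in~\cite{CK,ELA}, there are two
kinds of \emph{combinatorial change}. In an edge change, such a
placement reaches a fourth site. In a label change, one of its vertices
passes a vertex site, or one of its edges becomes flush with an edge
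site, which gives an incidence at each end of the overlap. In all cases
the placement is critical, and each critical placement causes $O(1)$
changes. So it suffices to count critical placements.

The algorithm of Chew and Kedem~\cite{CK} builds the triangulation for
$\theta=0$ in $O(kn\log(kn))$ time. It then finds a largest feasible
placement in $O(\log n)$ time per change, using $O(kn)$ space. We need
this only for Corollary~\ref{cor:alg}.

\subsection{Tracks and pushing}
Let $T$ be a set of incidences of weight three. For fixed $\theta$, its
equations are linear in $(|z|,u)\in\mathbb R^3$. A \emph{track} of $T$
is a maximal open interval of orientations on which this system has a
unique solution, and that solution is a feasible placement with the
incidences $T$. We identify a track with its curve of placements.

An orientation is \emph{regular} if no critical placement has it, and no
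edge of the rotated $P$ is parallel to a line through two vertices of
$Q$. All but finitely many orientations are regular. At a regular
orientation, a feasible placement meets the sites only at its
incidences, its contacts have distinct elements and distinct lines, and
\begin{equation}\label{eq:reg}
\text{no contact line passes through the vertex site of another incidence.}
\end{equation}
In particular, two incidences cannot merge during a motion at this
orientation, unless the size tends to zero.

\begin{lemma}\label{lem:track}
\begin{enumerate}
\item[(a)] No track passes through a critical placement.
\item[(b)] Let $\Pi$ be critical, and let $C$ be a contact of $\Pi$ such
  that the other three equations have a unique solution at the
  orientation of $\Pi$. Then $\Pi$ is an end of a track of the other
  incidences. Such a $C$ exists unless $\Pi$ has two hinges.
\item[(c)] At a regular orientation, every feasible placement of weight
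  three lies on a track.
\end{enumerate}
\end{lemma}
\begin{proof}
Drop a contact $C$ from a critical placement $\Pi$. By general position,
the other equations define a smooth curve through $\Pi$ along which the
equation of $C$ changes sign. Near $\Pi$, the curve is therefore
feasible on exactly one side. This gives (a) and the first claim of (b).
As $C$ varies, the tangents of these curves span all directions if there
is no hinge. If there is one hinge, they span the rotations and scalings
about it. So $\theta$ has nonzero derivative along one of the curves,
which is the required uniqueness.

If (c) failed, the system would have a line of solutions. Follow it in a
direction in which the size does not decrease. As the domain is bounded,
the weight eventually rises, contrary to regularity.
\end{proof}

We now describe the motion that traces an edge of the Voronoi diagram;
see, e.g., \cite[Section~2]{AKRS}. Let $\Pi$ be a feasible placement
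with contacts $C_1,C_2$ at points $a_1,a_2$ and with distinct contact
lines $\ell_1,\ell_2$. The segment $a_1a_2$ is its \emph{chord}. The
boundary of $\Pi$ counterclockwise from $a_1$ to $a_2$ is its
\emph{front}, and the boundary from $a_2$ to $a_1$ is its \emph{back}.

The placements of the same orientation that satisfy both equations arise
from $\Pi$ by scaling about $o=\ell_1\cap\ell_2$, or by translating
along the two lines if they are parallel. Every point then moves along a
line, its \emph{rail}. For one of the two directions of motion, each
rail through the interior of $\Pi$ enters at the back, meets the chord,
and leaves at the front. To \emph{push} $\Pi$ is to move it in this
direction. Apart from $a_1$ and $a_2$, the points of the back move into
$\Pi$. So a third contact can obstruct a push only if it is on the
front.

\section{The number of critical placements}
We first bound the number of tracks for fixed $k$. We then apply this
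bound to $O(k^3)$ subpolygons of $P$, and find the remaining critical
placements on lower envelopes of their tracks.

\subsection{The number of placements for fixed \texorpdfstring{$k$}{k}}
In this subsection, the hidden constants depend on $k$ but not on the
shape of $P$.

\begin{lemma}\label{lem:hinge}
Each hinge occurs in $O(n)$ tracks, and $O(1)$ of them contain any given
orientation.
\end{lemma}
\begin{proof}
A placement with hinge $(q,v)$ is determined by its orientation and
size. It is a fan of triangles bounded by $k-1$ rays from $q$. Cut
$[0,2\pi]$ at the $O(n)$ orientations where one of the rays passes
through another vertex of $Q$. Between two cuts, the first edge of $Q$
hit by each ray is fixed.

Let $e$ be an edge of $P$ not incident to $v$, and let $\nu_\theta$ be
its outer normal at orientation $\theta$. Once per turn, a vertex $r$ of
$Q$ passes through the cone from $q$ over $e$. This takes an interval
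whose length is the angle of the cone, which is less than $\pi$. The
size at which $e$ reaches $r$ is proportional to
$\langle r-q,\nu_\theta\rangle$, and two such functions cross at most
once. By Lemma~\ref{lem:env}(a), the first vertex reached by $e$ changes
$O(n)$ times. Cut at these orientations too, for every $e$.

A fan growing from $q$ can be stopped only by an edge incident to $q$,
by the first edge on a ray, or by the first vertex in a cone. So on each
of the $O(n)$ intervals, feasibility and the possible contacts are
decided by $O(1)$ fixed sites. Each interval therefore meets $O(1)$
tracks.
\end{proof}

\myparagraph{The graph of marks.}
For every possible contact $C$, take a separate copy $I_C$ of the
closure of its edge. A placement with contact $C$ has a \emph{position}
in $I_C$, the point of the edge at which the vertex lies. For each
$\theta$, we put two kinds of \emph{marks} on $I_C$ and name each mark
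by a vertex of $Q$.
\begin{itemize}
\item Mark both ends of $I_C$. At an end, $C$ turns into a hinge
  $(q,v)$. Name the mark $q$.
\item For each track that contains $\theta$ and consists of $C$ and a
  hinge $(q,v)$, mark the position of its placement. Name the mark $q$.
\end{itemize}
A \emph{gap} is a closed segment of $I_C$ between consecutive marks.
Gluing together all marks with the same name gives a multigraph
$\Gamma_\theta$. Its nodes are the vertices of $Q$ and its edges are the
gaps. We give every gap length one, and regard positions as points of
$\Gamma_\theta$.

\begin{lemma}\label{lem:nested}
Suppose that two distinct feasible placements have the same orientation,
and have a common contact in the same position, at a point $a$. Then one
is an enlargement of the other about $a$. Every point $x\ne a$ at which
the smaller one meets a site lies on an open edge of the larger one, and
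the line of this edge passes through $a$.
\end{lemma}
\begin{proof}
Both similarities send the same point of $P$ to $a$, which gives the
first claim. The point $x$ lies strictly between $a$ and the image of
$x$ under the enlargement. Since $x$ is not interior to the larger
placement, this whole segment lies on its boundary.
\end{proof}

\begin{lemma}\label{lem:graph}
The graph $\Gamma_\theta$ has bounded degree, and $O(n^2)$ gaps are
created or destroyed during the rotation.
\end{lemma}
\begin{proof}
Each vertex of $Q$ has at most two edges, so by Lemma~\ref{lem:hinge} it
names $O(1)$ marks at a time. Inner marks move continuously in the
interior of $I_C$. Two of them never collide: by
Lemma~\ref{lem:nested}, the hinge of the smaller placement would give
the larger one an extra contact, contrary to Lemma~\ref{lem:track}(a).
So gaps are created or destroyed only when one of the $O(n^2)$ tracks
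with a hinge begins or ends, and each such event involves $O(1)$ gaps.
\end{proof}

\begin{lemma}\label{lem:close}
At a regular orientation $\theta$, the positions of any two contacts
$C_1,C_2$ of a feasible placement are within distance $8k$ in
$\Gamma_\theta$.
\end{lemma}
\begin{proof}
Let $j\le 2k-2$ be the number of elements on the front other than those
of $C_1$ and $C_2$. We prove the bound $4j+2$ by induction on $j$. Push
the placement for as long as it is feasible and keeps both contacts.

We claim that each position stays within one gap. Let $\Pi$ be a
placement strictly between the start and the end of the push. It has no
further incidence. Indeed, a hinge would make it critical, and by
Lemma~\ref{lem:track}(c) the equation of a third contact would change
sign at $\Pi$. Suppose that the position of $C_1$ in $\Pi$ is the mark
of a hinged placement $\Pi'$, and apply Lemma~\ref{lem:nested}. If
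$\Pi'$ were the larger one, it would have an extra contact at $a_2$. So
$\Pi'$ is smaller, and its hinge gives $\Pi$ another contact whose line
passes through $a_1$. This contact must be $C_2$. Then $a_1=o$, and the
position of $C_1$ does not move at all. The same holds for $C_2$, and
the claim follows.

The push ends in one of three ways.
\begin{itemize}
\item The placement shrinks to the point $o$. By~\eqref{eq:reg}, both
  contacts are side contacts, and $o$ is a common endpoint of their
  sites. Both positions arrive at the node $o$.
\item One contact turns into a hinge $(q,v)$. The other remains a
  contact, since $\theta$ is regular. By Lemma~\ref{lem:track}(c), both
  positions arrive at the node $q$.
\item A third contact $C_3$ on the front obstructs the push.
\end{itemize}
In the first two cases, the initial distance is at most $2$. In the
third, the pairs $(C_1,C_3)$ and $(C_3,C_2)$ have $j_1$ and $j_2$ other
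elements on their fronts, where $j_1+j_2=j-1$. The initial distance is
then at most $2+(4j_1+2)+(4j_2+2)=4j+2$.
\end{proof}

\begin{theorem}\label{thm:fixed}
For fixed $k$, there are $O(n^2)$ tracks and $O(n^2)$ critical
placements.
\end{theorem}
\begin{proof}
For a gap $g$, let $N(g)$ consist of the sites of all contacts that have
a gap within distance $8k$ of $g$, and the edges of $Q$ incident to
these sites. By Lemma~\ref{lem:graph}, $N(g)$ has constant size, and
creating or destroying a gap affects $O(1)$ of these sets. So the
lifetimes of the gaps split into $O(n^2)$ pairs $(g,J)$, where $J$ is an
interval on which $N(g)$ is constant.

Fix such a pair, with $g\subseteq I_C$. Let $\Pi$ be a placement with a
regular orientation in $J$ and with contact $C$ at a position in $g$. We
claim that $\Pi$ is feasible if its interior avoids $N(g)$. Suppose that
$\Pi$ is infeasible, and shrink it about its contact point until it
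becomes feasible or a single point. Some site meeting the interior of
$\Pi$ still touches the result. It is the site of an incidence of the
result, or an edge incident to such a site. It therefore belongs to
$N(g)$: for a contact this follows from Lemma~\ref{lem:close}, and a
hinge names an end of $g$.

There are $O(1)$ triples of contacts that include $C$ and have their
sites in $N(g)$. For each, consider the orientations in $J$ at which its
system has a unique solution that realizes the three contacts, has its
position in $g$, and has an interior avoiding $N(g)$. They form $O(1)$
intervals. By the claim, and because feasibility is a closed condition,
the interior of each interval lies in one track. By
Lemma~\ref{lem:close}, every track of three contacts is obtained from
some $(g,J)$ in this way. Together with Lemma~\ref{lem:hinge}, this
gives $O(n^2)$ tracks.

Two hinges determine a placement, so $O(n^2)$ critical placements have
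two hinges. All others are ends of tracks by Lemma~\ref{lem:track}(b).
\end{proof}

\subsection{The number of placements with respect to \texorpdfstring{$k$}{k}}
From now on, the hidden constants are absolute. For three distinct
elements $B_1,B_2,B_3$, let $P[B_1,B_2,B_3]$ be the convex hull of the
closed edges of $P$ that contain one of them. This subpolygon has at
most nine vertices, and it agrees with $P$ near every point of the three
elements. A similarity that is feasible for $P$ is feasible for every
subpolygon.

Call a set of contacts \emph{spread} if no closed edge of $P$ contains
the elements of two of them. If a critical placement has a hinge, or its
contacts are not spread, then three closed edges contain all its
incidences. It is then critical for a subpolygon, so by
Theorem~\ref{thm:fixed} there are $O(k^3n^2)$ such placements. It
remains to count those with four spread contacts.

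An \emph{arc} is a track of a spread triple of contacts, taken for the
subpolygon of their three elements. By Theorem~\ref{thm:fixed}, there
are $O(k^3n^2)$ arcs. Every track of a spread triple for $P$ is
contained in an arc.

\myparagraph{Families of arcs.}
Fix spread contacts $C_1=(A_1,B_1)$ and $C_2=(A_2,B_2)$. A segment from
$A_1$ to $A_2$ is \emph{clear} if its relative interior meets no site.
Two clear segments are in the same \emph{class} if one can be moved
continuously to the other through clear segments. The chord of a
feasible placement with these contacts runs through its interior, so it
is clear. Hence the chords along an arc belong to one class.

Choose a class $\gamma$, and a type that is the type of $C_1$ or of
$C_2$. The corresponding \emph{family} $\env$ consists of the arcs of
triples $\{C_1,C_2,C\}$ such that $C$ has the chosen type, $C$ is on the
front, and the chords are in $\gamma$. Each arc belongs to $O(1)$
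families.

The \emph{height} of a placement is the position of $C_1$, measured in
the direction in which pushing moves it. The position does move, because
$a_1\ne o$ for spread contacts. The direction is the same throughout the
family: it is clockwise along $B_1$ for a corner contact, and for a side
contact all chords of $\gamma$ leave $A_1$ on the same side. Thus
orientation and height determine the placement, and we view each arc of
$\env$ as the graph of its height over $\theta$.

The next lemma is a one-sided counterpart of~\cite[Lemma~9]{ELA}, which
also argues along lines through $o$.

\begin{lemma}\label{lem:order}
Let $\Pi'$ lie on an arc of $\env$ with subpolygon $P'$. Let $\Pi$ be
feasible for $P'$, with the same orientation, the contacts $C_1,C_2$,
and a chord in $\gamma$. Then $\Pi$ is not higher than $\Pi'$.
\end{lemma}
\begin{proof}
Regard both as copies of $P'$, and suppose that $\Pi$ arises from $\Pi'$
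by pushing. Let $x$ be the third contact point of $\Pi'$, and let $x^+$
be the point of $\Pi$ to which the push takes it. As the contacts are
spread, $x$ is on neither $\ell_1$ nor $\ell_2$. Along its rail we meet
the chord of $\Pi'$, then $x$, and then $x^+$. The points of the rail
strictly between the chord of $\Pi$ and $x^+$ are interior to $\Pi$, and
$x$ is not among them because it belongs to a site.

So $x$ lies between the two chords, in the region that they bound with
parts of $A_1$ and $A_2$. A segment that moves from one chord to the
other with its ends on $A_1$ and $A_2$ must sweep over $x$. This is
impossible within a class.
\end{proof}

\begin{lemma}\label{lem:family}
The lower envelope of a family $\env$ has $O(|\env|\lambda_4(k)/k)$
pieces. It contains every track for $P$ that lies in an arc of $\env$.
\end{lemma}
\begin{proof}
Suppose that two arcs with the same third element contain the same
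orientation. They have the same subpolygon, so their placements coincide
by Lemma~\ref{lem:order}. By Lemma~\ref{lem:track}(a), they are the same
arc. Thus each orientation lies in at most $k$ arcs.

A crossing of two arcs is an isolated solution of the equations of four
contacts. Three of these have the same type, by the definition of a
family. By Lemma~\ref{lem:four} below, two arcs cross at most twice, and
Lemma~\ref{lem:env}(b) gives the bound.

A placement on a track for $P$ is feasible for all subpolygons. So no
arc of $\env$ passes below it, by Lemma~\ref{lem:order}, and no second
arc passes through it, by Lemma~\ref{lem:track}(a).
\end{proof}

\begin{theorem}[Eom, Lee, and Ahn~\cite{ELA}]\label{thm:main}
A convex $k$-gon has $O(k^2n^2\lambda_4(k))$ critical placements in a
polygonal domain with $n$ vertices. Hence $\edtt$ undergoes
$O(k^2n^2\lambda_4(k))$ combinatorial changes during a full turn.
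\end{theorem}
\begin{proof}
Let $\Pi$ be a critical placement with four spread contacts. Choose two
of them, $C_1$ and $C_2$, of different types if both types occur. Assign
$\Pi$ to this pair and to the class $\gamma$ of its chord.

Let $C$ be either of the other two contacts. The lines of $C_1,C_2,C$
are three distinct supporting lines of $\Pi$, so they are not all
parallel. They could be concurrent only at a vertex of $\Pi$, and then
two of the elements would lie on one closed edge. So no nontrivial
scaling or translation preserves all three lines, and the three
equations have a unique solution at this orientation. By
Lemma~\ref{lem:track}(b), $\Pi$ is an end of a track of $\{C_1,C_2,C\}$.
The chords of this track are in $\gamma$, and $C$ has the type of $C_1$
or of $C_2$. By Lemma~\ref{lem:family}, the track lies on the lower
envelope of one of the at most four families given by $\gamma$ and by
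$(C_1,C_2)$ or $(C_2,C_1)$.

Suppose that these families have $m$ arcs in total. The ends of the
pieces of their envelopes cut $[0,2\pi]$ into $O(m\lambda_4(k)/k)$
closed intervals, each touched by $O(1)$ pieces. If the orientation of
$\Pi$ lies in a given interval, both of its other contacts come from
these pieces. By Lemma~\ref{lem:four}, this leaves $O(1)$ choices for
$\Pi$. The sum of $m$ over all pairs and classes is $O(k^3n^2)$, so the
total is $O(k^2n^2\lambda_4(k))$. This also absorbs the $O(k^3n^2)$
placements counted before.
\end{proof}

\begin{corollary}\label{cor:alg}
The algorithm of Chew and Kedem computes a largest similar copy of $P$
in $Q$ in $O(k^2n^2\lambda_4(k)\log n)$ time and $O(kn)$ space.
\end{corollary}

\section{The number of placements with four given contacts}
It is well known that side contacts are linear conditions on a
similarity~\cite{AAmS,Baird}. We apply the same observation to the
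inverse similarity.

\begin{lemma}\label{lem:four}
The equations of four contacts have $O(1)$ isolated solutions. They have
at most two if three of the contacts have the same type.
\end{lemma}
\begin{proof}
Use $(z,u)\in\mathbb R^4$ as coordinates. A vertex $v$ of $P$ is placed
on the line through two vertices $q,q'$ of $Q$ when
\[
\det(zv+u-q,\;q'-q)=0,
\]
which is linear. A vertex $q$ of $Q$ lies on the line of a placed edge
$vv'$ when
\[
\det(zv+u-q,\;zv'+u-q)=0,
\]
which is quadratic. This gives the first claim. Three side contacts
define an affine subspace, in general a line. On it, the fourth equation
has degree at most two, and so has at most two isolated zeros. For three
corner contacts, use the coordinates $(1/z,-u/z)$ of the inverse
similarity. This exchanges the roles of $P$ and $Q$, and hence the two
types.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAmS}
P.~K. Agarwal, N.~Amenta, and M.~Sharir.
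\newblock Largest placement of one convex polygon inside another.
\newblock {\em Discrete \& Computational Geometry}, 19(1):95--104, 1998.

\bibitem{AArS}
P.~K. Agarwal, B.~Aronov, and M.~Sharir.
\newblock Motion planning for a convex polygon in a polygonal environment.
\newblock {\em Discrete \& Computational Geometry}, 22(2):201--221, 1999.

\bibitem{AKRS}
P.~K. Agarwal, H.~Kaplan, N.~Rubin, and M.~Sharir.
\newblock Kinetic Voronoi diagrams and Delaunay triangulations under
polygonal distance functions.
\newblock arXiv:1404.4851, 2014.

\bibitem{ASS}
P.~K. Agarwal, M.~Sharir, and P.~Shor.
\newblock Sharp upper and lower bounds on the length of general
Davenport--Schinzel sequences.
\newblock {\em Journal of Combinatorial Theory, Series A}, 52(2):228--274, 1989.

\bibitem{BY}
S.~W. Bae and S.~D. Yoon.
\newblock Empty squares in arbitrary orientation among points.
\newblock In {\em Proc. 36th Symposium on Computational Geometry}, 2020.
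arXiv:1911.12988.

\bibitem{Baird}
H.~S. Baird.
\newblock {\em Model-Based Image Matching Using Location}.
\newblock MIT Press, 1985.

\bibitem{CH}
T.~M. Chan and I.~M. Hair.
\newblock Convex polygon containment: Improving quadratic to near linear time.
\newblock In {\em Proc. 40th Symposium on Computational Geometry}, 2024.
arXiv:2403.13292.

\bibitem{CK}
L.~P. Chew and K.~Kedem.
\newblock A convex polygon among polygonal obstacles: Placement and
high-clearance motion.
\newblock {\em Computational Geometry}, 3(2):59--89, 1993.

\bibitem{ELA}
T.~Eom, S.~Lee, and H.-K. Ahn.
\newblock Largest similar copies of convex polygons amidst polygonal obstacles.
\newblock arXiv:2012.06978, 2020 (our numbering refers to this version).
Published as: Largest similar copies of convex polygons in polygonal domains,
{\em Proc. FSTTCS 2021}, LIPIcs 213, 19:1--19:13.

\bibitem{Fortune}
S.~Fortune.
\newblock A fast algorithm for polygon containment by translation.
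\newblock In {\em Proc. 12th ICALP}, pages 189--198, 1985.

\bibitem{HKK}
D.~P. Huttenlocher, K.~Kedem, and J.~M. Kleinberg.
\newblock On dynamic Voronoi diagrams and the minimum Hausdorff distance
for point sets under Euclidean motion in the plane.
\newblock In {\em Proc. 8th Symposium on Computational Geometry}, pages
110--119, 1992.

\bibitem{LEA}
S.~Lee, T.~Eom, and H.-K. Ahn.
\newblock Largest triangles in a polygon.
\newblock arXiv:2007.12330, 2020.

\bibitem{LS}
D.~Leven and M.~Sharir.
\newblock Planning a purely translational motion for a convex object in
two-dimensional space using generalized Voronoi diagrams.
\newblock {\em Discrete \& Computational Geometry}, 2:9--31, 1987.

\bibitem{SA}
M.~Sharir and P.~K. Agarwal.
\newblock {\em Davenport--Schinzel Sequences and Their Geometric Applications}.
\newblock Cambridge University Press, 1995.

\bibitem{ST}
M.~Sharir and S.~Toledo.
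\newblock Extremal polygon containment problems.
\newblock {\em Computational Geometry}, 4(2):99--118, 1994.

\end{thebibliography}
\end{document}
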